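# The optimal density in the Khare–Larsen theorem on isogenous reductions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ and $B$ be abelian varieties of dimension at most $n$ over a number field. We prove that if their reductions have a common geometric isogeny factor at a set of primes of upper density greater than $1-2^{-n}$, then $A$ and $B$ have a common geometric isogeny factor. The constant is optimal for every $n$. We also determine, up to a factor $2^{\dim A}$, the optimal density gap when $\dim B$ is unrestricted.

## 1. Results

Let $A,B$ be nonzero abelian varieties over a number field $K$. Let $\delta(A,B)$ be the natural density of the primes $\mathfrak p$ of good reduction such that
$$\operatorname{Hom}_{\bar k_{\mathfrak p}}(A_{\mathfrak p},B_{\mathfrak p})=0 .$$
This density exists (Lemma 3) and is symmetric in $A$ and $B$.

**Previous results.** Suppose that $\operatorname{Hom}_{\bar K}(A,B)=0$. Answering a question of Prasad and Raghunathan, Khare and Larsen [KL, Theorem 1] proved that $\delta(A,B)>0$. For $\dim A,\dim B\le n$, their Theorem 5 gives
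$$\delta(A,B)\ge e^{-6n^2}\,n!^{-2n}.$$
This is the best explicit bound I know of in the literature.

Their method shows that $\delta\ge 1/|\Gamma|$, where $\Gamma$ is the component group of the $\ell$-adic monodromy group of $A\times B$. Minkowski-type estimates, such as that of Guralnick and Kedlaya [GK] for Sato–Tate component groups, have size $\exp(O(n\log n))$. No estimate of $|\Gamma|$ can be smaller than $n!$, as Weil restrictions of elliptic curves show. Patankar and Rajan [PR] have related results on potentially equivalent Galois representations, with thresholds depending on numbers of components. Gajda and Petersen [GP] treat function fields.

**New results.** We find the exact threshold.

**Theorem 1.** *If $\operatorname{Hom}_{\bar K}(A,B)=0$, then*
$$\delta(A,B)\ \ge\ 2^{-(\dim A+\dim B)/2}.$$
*For every $n\ge1$, equality holds for some $K,A,B$ with $\dim A=\dim B=n$.*

*Consequently, if $\dim A,\dim B\le n$ and the primes with $\operatorname{Hom}_{\bar k_{\mathfrak p}}(A_{\mathfrak p},B_{\mathfrak p})\ne0$ have upper density greater than $1-2^{-n}$, then $\operatorname{Hom}_{\bar K}(A,B)\neq0$. The number $1-2^{-n}$ cannot be lowered.*

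There is also a bound that does not depend on $B$.

**Theorem 2.** *If $\dim A=g$ and $\operatorname{Hom}_{\bar K}(A,B)=0$, then*
$$\delta(A,B)\ \ge\ \frac1{2^g\,\lfloor g/4\rfloor!}.$$
*This is optimal for $g\le7$. For every $g$ there are such $K,A,B$ with $\delta(A,B)\le 1/\lfloor g/4\rfloor!$.*

In particular, the mean of the two dimensions in Theorem 1 cannot be replaced by their minimum. Neither theorem assumes the Mumford–Tate conjecture.

As in [KL], we rely on Faltings' theorem and on Pink's work on minuscule weights. The gain comes from the non-identity components of the monodromy group. Section 2 determines which components contribute to $\delta$. Sections 3–6 construct a subgroup of $\Gamma$ of small index all of whose elements contribute. Section 7 gives the examples.

## 2. The monodromy group and a formula for the density

Through Section 6 we assume $\operatorname{Hom}_{\bar K}(A,B)=0$. Put $C=A\times B$. Fix a prime $\ell$, an isomorphism $\mathbb C_\ell\cong\mathbb C$ and an embedding $\bar K\subset \mathbb C$. Put
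$$\mathbb V=V_\ell(C)\otimes_{\mathbb Q_\ell}\mathbb C=H_1(C(\mathbb C),\mathbb C)=\mathbb V_A\oplus\mathbb V_B .$$
Let $G\subset \mathrm{GL}(\mathbb V)$ be the Zariski closure of the Galois image, and let $\Gamma=G/G^\circ$. Polarizations give symplectic forms on $\mathbb V_A$ and $\mathbb V_B$, which $G$ multiplies by a common character $\nu$.

We use the following theorems.

* **(F)** [F] The group $G^\circ$ is reductive, with commutant $\operatorname{End}(C_{\bar K})\otimes\mathbb C$.
* **(P)** [P, Theorems 3.18 and 5.10] The group $G^\circ$ is generated by the images of cocharacters whose weights on $\mathbb V$ lie in $\{0,1\}$. It contains the scalars [B].
* **(D)** [D] The group $G^\circ$ is contained in $M_{\mathbb C}$, where $M$ is the Mumford–Tate group of $C$. Recall that $M_{\mathbb C}$ is generated by the $\operatorname{Aut}(\mathbb C)$-conjugates of the Hodge cocharacter $h_\infty$.
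* **(HT)** [S1, §1], [Fo] The Hodge–Tate decomposition defines a cocharacter $h$ of $G^\circ$ with weights $0,1$ on $\mathbb V$ and with $\langle h,\nu\rangle=1$. Its weight $1$ space, like that of $h_\infty$, is isomorphic to $\operatorname{Lie}(C_{\mathbb C})$ as an $\operatorname{End}(C_{\bar K})\otimes\mathbb C$-module.

### Weights

Fix a maximal torus and a Borel subgroup $T\subset\mathbf B\subset G^\circ$, with Weyl group $W$. Identify $\Gamma$ with $N_G(\mathbf B,T)/T$. Then $\Gamma$ acts on
$$X=X^*(T)\otimes\mathbb R=X_0\oplus\bigoplus_{j\in J}X_j .$$
Here $X_0=X^W$, the set $J$ indexes the connected components of the Dynkin diagram, and $X_j$ is spanned by the corresponding roots. We identify the nodes of the diagram with the fundamental weights. They are permuted by $\Gamma$. Let $\Omega_A,\Omega_B\subset X$ be the sets of weights of $\mathbb V_A,\mathbb V_B$.

Let $\mathcal H$ be the finite set of cocharacters of $T$ with weights in $\{0,1\}$. Its span is $W$-stable. By (P), this span projects nontrivially to every simple factor and onto the central part, so it is all of $X_*(T)\otimes\mathbb R$. Hence
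$$|x|^2=\sum_{y\in\mathcal H}\langle y,x\rangle^2$$
defines a Euclidean norm on $X$, invariant under $W$ and $\Gamma$. The decomposition of $X$ above is orthogonal.

If $y_0$ is the scalar cocharacter, then $y\mapsto y_0-y$ preserves $\mathcal H$. Therefore
$$|\lambda|^2=|\mathcal H|/2\qquad\text{for all }\lambda\in\Omega_A\cup\Omega_B. \tag{1}$$
In particular, the irreducible constituents of $\mathbb V$ are minuscule, as in [P, Corollary 5.11].

### Constituents

Let $\Sigma_A,\Sigma_B$ be the sets of isomorphism classes of irreducible $G^\circ$-constituents of $\mathbb V_A,\mathbb V_B$. They are disjoint by (F). Each is stable under $\Gamma$ and under the duality $V\mapsto V^\vee=V^*\otimes\nu$, which commutes with $\Gamma$. Put $\Sigma=\Sigma_A\sqcup\Sigma_B$. Write $\bar\Sigma_A,\bar\Sigma_B$ for the sets of dual pairs $\{V,V^\vee\}$, where $V=V^\vee$ is allowed.

The highest weight of $V\in\Sigma$ has the form
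$$\chi_V+\omega_1+\dots+\omega_k,\qquad \chi_V\in X_0,\quad k\ge 0,$$
where the $\omega_i$ are minuscule nodes in distinct components. Let $J(V)$ be the set of these components, and $D(V)=D(V^\vee)$ their union. The *shape* of $V$ is the unordered tuple $(d_1,\dots,d_k)$ of dimensions of the representations with highest weights $\omega_i$. Thus $d:=\dim V=\prod d_i$.

Call $V$ *symplectic* if $V=V^\vee$ and the pairing $V\otimes V\to\nu$ is alternating. Put $m(V)=d/2$ if $V$ is symplectic, and $m(V)=d$ otherwise. A self-dual constituent that is not symplectic has even multiplicity in a symplectic representation. Hence
$$\sum_{\bar\Sigma_A}m(V)\le\dim A,\qquad \sum_{\bar\Sigma_B}m(V)\le \dim B. \tag{2}$$

### The density

For a subgroup $H\le\Gamma$, let $\pi_H=|H|^{-1}\sum_{\sigma\in H}\sigma$ be the orthogonal projection onto $X^H$. Call $H$ *good* if
$$\pi_H\Omega_A\cap\pi_H\Omega_B=\emptyset.$$
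Call an element $\gamma$ good if $\langle\gamma\rangle$ is good.

**Lemma 3.** *The density $\delta(A,B)$ exists and equals the proportion of good elements in $\Gamma$. In particular, $\delta(A,B)\ge[\Gamma:H]^{-1}$ for every good subgroup $H$.*

*Proof.* By Tate's theorem [T], the reductions have a nonzero geometric homomorphism exactly when the ratio of some Frobenius eigenvalue on $\mathbb V_A$ to one on $\mathbb V_B$ is a root of unity. Such ratios have bounded degree over $\mathbb Q$. So the orders of these roots of unity divide a fixed integer $N$, which we may replace by any multiple.

For $x\in G$, let $R(x)$ be the resultant of the characteristic polynomials of $x^N$ on $\mathbb V_A$ and on $\mathbb V_B$. We must count the primes with $R(\mathrm{Frob}_{\mathfrak p})\neq0$. Frobenius elements are equidistributed in $\Gamma$. Those lying in a nowhere dense, conjugation-stable closed subvariety of $G$ have density zero [S2, Théorème 10]. So $\delta$ is the proportion of components on which $R$ is not identically zero.

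Represent $\gamma\in\Gamma$ by an element $x_\gamma\in N_G(\mathbf B,T)$ of finite order. This is possible because every component of a complex linear algebraic group contains a torsion element. We may assume $x_\gamma^N=1$.

The semisimple part of an element of $G$ lies in the same component and has the same value of $R$. It normalizes a Borel subgroup of $G^\circ$ and a maximal torus of that subgroup [St, Theorem 7.5]. So $R$ vanishes on $G^\circ x_\gamma$ if and only if it vanishes on $Tx_\gamma$.

For $t\in T$ and a weight $\lambda$, we have $(tx_\gamma)^N\in T$ and
$$\lambda\big((tx_\gamma)^N\big)=(N\pi_{\langle\gamma\rangle}\lambda)(t).$$
Thus $R(tx_\gamma)$ is a product of differences of characters of $T$. It vanishes identically exactly when $\gamma$ is not good.

Finally, $\pi_H=\pi_H\pi_{\langle\gamma\rangle}$ for $\gamma\in H$, so every element of a good subgroup is good. ∎

## 3. Reduction to highest weights

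Call a subgroup $H\le\Gamma$ *$A$-rigid* if, for every $V\in\Sigma_A$:

* **(R1)** $H$ fixes $\chi_V$;
* **(R2)** distinct nodes of $D(V)$ lie in distinct $H$-orbits.

Subgroups of $A$-rigid groups are $A$-rigid.

**Lemma 4.** *Let $\lambda=\mu_1+\dots+\mu_t$, where the $\mu_i$ are nonzero weights of an irreducible root system and $\lambda$ is Weyl-conjugate to a minuscule fundamental weight. Then $|\lambda|^2\le\sum|\mu_i|^2$, with equality only if $t=1$.*

*Proof.* Consider $\eta=\sum w_i\mu_i$, where the $w_i$ range independently over the Weyl group. Each $\eta$ is congruent to $\lambda$ modulo the root lattice. A minuscule weight has minimal length in its coset, so the minimum of $|\eta|^2$ is $|\lambda|^2$. The mean of $|\eta|^2$ is $\sum|\mu_i|^2$. This proves the inequality.

If $t\ge2$, choose all $w_i\mu_i$ dominant. Nonzero dominant weights of an irreducible root system have positive inner product, so this value of $|\eta|^2$ exceeds the mean. The minimum is therefore strictly below the mean. ∎

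**Lemma 5.** *Let $H$ be $A$-rigid. Let $\lambda$ be a weight of $V\in\Sigma_A$ and $\mu$ a weight of $V'\in\Sigma$, with $\pi_H\lambda=\pi_H\mu$. If $V$ has highest weight $\chi_V+\omega_1+\dots+\omega_k$, then $V'$ has highest weight*
$$\chi_V+\omega'_1+\dots+\omega'_k,\qquad\text{with }\omega_i'\in H\omega_i. \tag{3}$$

*Proof.* Write $\lambda=\chi_V+\sum_{j\in J(V)}\lambda_j$ and $\mu=\chi_{V'}+\sum_{i\in J(V')}\mu_i$, with $0\ne\lambda_j\in X_j$ and $0\neq\mu_i\in X_i$. By (R1), $\chi_V=\pi_H\chi_{V'}$. So $|\chi_V|\le|\chi_{V'}|$, with equality only if $\chi_V=\chi_{V'}$.

By (R2), the orbits $Hj$ for $j\in J(V)$ are distinct, and the stabilizer of such a $j$ acts trivially on $X_j$. Fix $j\in J(V)$. For each $i\in Hj$ choose $\sigma_i\in H$ with $\sigma_i i=j$. The linear map
$$X\to X_j,\qquad x\mapsto\sum_{i\in Hj}\sigma_ix_i,$$
is $H$-invariant, so it takes the same value on $\lambda$ and $\mu$. Hence
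$$\lambda_j=\sum_{i\in Hj\cap J(V')}\sigma_i\mu_i .$$
Lemma 4 gives $|\lambda_j|^2\le\sum_{i\in Hj\cap J(V')}|\mu_i|^2$.

Adding these inequalities gives $|\lambda|^2\le|\mu|^2$, and by (1) equality holds throughout. Therefore $\chi_{V'}=\chi_V$, and $J(V')$ consists of exactly one $i$ from each orbit $Hj$, with $\sigma_i\mu_i=\lambda_j$. Since $\sigma_i$ preserves dominance, (3) follows. ∎

## 4. A rigid subgroup of small index

For $V\in\Sigma$, let $s(V)$ be the dimension of the weight $1$ space of $h$ on $V$, divided by $\dim V$. Then $s(V^\vee)=1-s(V)$.

**Lemma 6.** *If $\gamma\in\Gamma$ preserves the function $s|_{\Sigma_A}$, then $\gamma\chi_V=\chi_V$ for all $V\in\Sigma_A$.*

*Proof.* Let $Z$ be the centre of $\operatorname{End}(A_{\bar K})\otimes\mathbb Q$. By (F), the isotypic components of $\mathbb V_A$ are the eigenspaces $\mathbb V_\tau$ for the algebra homomorphisms $\tau:Z\to\mathbb C$. This identifies $\Sigma_A$ with $\operatorname{Hom}(Z,\mathbb C)$.

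The group $\operatorname{Gal}(\bar K/K)$ surjects onto $\Gamma$ and acts on $\Sigma_A$ through automorphisms of $Z$. So the action of $\Gamma$ on $\Sigma_A$ commutes with the action of $\operatorname{Aut}(\mathbb C)$ by composition.

Let $\det_\tau$ be the determinant character of $M_{\mathbb C}$ on $\mathbb V_\tau$, and put $r(\tau)=\langle h_\infty,\det_\tau\rangle$. By (HT), $r(\tau)=s(\tau)\dim\mathbb V_\tau$. Hence $\gamma$ preserves $r$. For every $\sigma\in\operatorname{Aut}(\mathbb C)$,
$$\langle{}^\sigma h_\infty,{\det}_{\gamma\tau}\rangle=r(\sigma^{-1}\gamma\tau)=r(\gamma\sigma^{-1}\tau)=r(\sigma^{-1}\tau)=\langle{}^\sigma h_\infty,{\det}_\tau\rangle .$$
So $\det_{\gamma\tau}=\det_\tau$ on $M_{\mathbb C}$, and by (D) on $T$. The restriction of $\det_\tau$ to $T$ is $(\dim\mathbb V_\tau)\chi_\tau$. Thus $\gamma\chi_\tau=\chi_{\gamma\tau}=\chi_\tau$. ∎

Since $h$ has only the weights $0$ and $1$, it projects nontrivially to at most one of the simple factors in $J(V)$. In particular, if $V$ has shape $(2,\dots,2)$, then $s(V)\in\{0,\frac12,1\}$. So $s(V)$ lies in a set of size
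$$z(V)=\begin{cases}1&\text{if }V=V^\vee,\\ 3&\text{if }V\ne V^\vee,\ k\ge1\text{ and all }d_i=2,\\ d+1&\text{otherwise,}\end{cases}$$
and this set depends only on the $\Gamma$-orbit of $V$.

Put
$$o(V)=k!\prod_i(d_i-1).$$
Then $|\operatorname{Aut}D(V)|\le o(V)$. Indeed, $d_i=2$ forces type $A_1$. Any other connected diagram has at most $2$ automorphisms, except $D_4$, which has $6$ and for which $d_i=8$.

Call $V$ *exceptional* if it is self-dual of shape $(2,2,2)$, and *regular* otherwise. An exceptional $V$ has $m(V)=4$ and $s(V)=\frac12$. So $h$ is nontrivial on exactly one of its three factors. Let $S$ be the set of nodes obtained in this way from the exceptional $V\in\Sigma_A$. Then $S$ meets each such $D(V)$ in exactly one node. Let $\varepsilon$ be the number of exceptional elements of $\Sigma_A$.

**Lemma 7.** *There is an $A$-rigid subgroup $H$ that preserves $S$ and satisfies*
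$$[\Gamma:H]\le 3^{|S|}\,2^{\varepsilon}\prod_{\bar\Sigma_A,\ \mathrm{regular}}z(V)\,o(V). \tag{4}$$

*Proof.* Totally order all nodes by listing the components one after another, sorted by type, using a fixed numbering of the nodes for each type. Then isomorphic unions of components are isomorphic as ordered diagrams.

Put $D'(V)=D(V)$ for regular $V$, and $D'(V)=D(V)\setminus S$ for exceptional $V$. Let $H$ be the stabilizer of the following data: the function $s|_{\Sigma_A}$, the set $S$, and the family of ordered sets $(D'(V),<)_{V\in\Sigma_A}$.

Lemma 6 gives (R1). To prove (R2), write $x\prec y$ if $x<y$ and both nodes lie in some $D'(V)$ with $V\in\Sigma_A$. The group $H$ preserves $\prec$. A relation $x\prec\sigma x$ with $\sigma\in H$ would give $x<\sigma x<\sigma^2x<\cdots$, which is impossible. As $H$ also preserves $S$, (R2) follows.

It remains to count the $\Gamma$-translates of the data. For each regular dual pair there are at most $z(V)$ possibilities for the values of the translated function. There are at most $|\operatorname{Aut}D(V)|$ possibilities for the translated order. On exceptional constituents the function is constant.

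A translate of $S$ has $|S|$ elements, lies in the union of the exceptional triples $D(V)$ with $V\in\Sigma_A$, and meets each triple exactly once. Fix a list of the triples. Such a set is determined by $|S|$ successive threefold choices: take the first triple not yet met, and specify which of its nodes belongs to the set. So $S$ has at most $3^{|S|}$ translates. Given the translate of $S$, each exceptional $V$ has two possible orders on its remaining nodes. ∎

## 5. Combinatorial lemmas

**Lemma 8.** *Let a finite group $H$ act transitively on each of the sets $U_1,\dots,U_k$, where $k\ge1$ and $u=|U_k|$ is the largest of their sizes. Let $\mathcal A,\mathcal B\subset U_1\times\dots\times U_k$ be disjoint $H$-stable sets, of sizes $au$ and $bu$. Then there is a subgroup $L\le H$ with*
$$[H:L]\le\min\{2^{ab},\,(1+ab)^{k-1}\}^{\,u}$$
*such that no $e\in\mathcal A$ and $f\in\mathcal B$ satisfy $f_i\in Le_i$ for all $i$.*

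*Proof.* By transitivity, each point of $U_k$ is the last coordinate of exactly $a$ elements of $\mathcal A$ and $b$ elements of $\mathcal B$. In particular $a$ and $b$ are integers.

Call $(e,f)\in\mathcal A\times\mathcal B$ *adjacent* if $e_k=f_k$. There are $abu$ adjacent pairs. If some pair violates the conclusion for $L$, then translating $f$ by an element of $L$ gives an adjacent pair that violates it. We give two constructions that exclude this.

*First construction.* Choose a real function $x$ on $\bigsqcup U_i$ such that $x(e):=\sum_i x(e_i)$ is injective on the product. Let $L$ be the stabilizer of the function $(e,f)\mapsto\operatorname{sign}(x(e)-x(f))$ on adjacent pairs. Its index is at most $2^{abu}$.

The average $\bar x$ of the $L$-translates of $x$ gives the same signs, so $\bar x(e)\neq\bar x(f)$ for every adjacent pair. Since $\bar x$ is constant on the $L$-orbits in each $U_i$, no adjacent pair violates the conclusion.

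*Second construction.* For $i<k$, form an $H$-invariant directed graph on $U_i$ with an arrow $e_i\to f_i$ whenever $(e,f)$ is adjacent and $e_i\neq f_i$. Put $t_i=u/|U_i|\ge1$. Each vertex has out-degree at most the integer $t_iab$.

We use the standard greedy colouring of a directed graph. Colour the vertices one at a time with $1+t_iab$ colours, giving each a colour different from those of its already coloured out-neighbours. Then there is no monochromatic directed cycle.

Let $L$ be the stabilizer of these $k-1$ colourings. Bernoulli's inequality gives
$$[H:L]\le\prod_{i<k}(1+t_iab)^{u/t_i}\le(1+ab)^{(k-1)u}.$$
Suppose an adjacent pair violates the conclusion. As $e\ne f$, there are $i<k$ and $\sigma\in L$ with $f_i=\sigma e_i\neq e_i$. Then $e_i\to\sigma e_i\to\sigma^2e_i\to\cdots$ is a monochromatic directed cycle, a contradiction. ∎

**Lemma 9.** *For integers $a\ge1$ and $b\ge0$,*
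$$1+ab\le5^{(a+b)/4}, \tag{5}$$
$$3\cdot2^a\min\{2^{ab},(1+ab)^2\}\le 6^a(8/3)^b. \tag{6}$$

*Proof.* Put $t=a+b$. For $t=1,2,3$, the left side of (5) is at most $1,2,3$ respectively, and (5) holds. For $t\ge4$ we have $1+ab\le1+t^2/4\le5^{t/4}$. Indeed, the last inequality is an equality at $t=4$, and increasing $t\ge 4$ by one multiplies $1+t^2/4$ by at most $1.45<5^{1/4}$.

Inequality (6) says that the minimum is at most $3^{a-1}(8/3)^b$. The term $2^{ab}$ proves this if $b=0$, if $a=1$, or if $(a,b)$ is $(2,1)$ or $(2,2)$. The term $(1+ab)^2$ proves it at $(2,3)$, $(3,1)$ and $(3,2)$, where the inequalities read $49\le512/9$, $16\le24$ and $49\le64$.

Increasing by one a variable that is already at least $2$ multiplies $(1+ab)^2$ by less than $9/4<8/3$. All remaining cases follow from these three. ∎

We now attach two numbers $\alpha(V),\beta(V)\ge1$ to each $V\in\Sigma$:
$$\begin{aligned}
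&\beta(V)=5^{\max(k-1,\,0)/4},&&\alpha(V)=z(V)\,o(V)\,\beta(V)&&\text{if $V$ is regular},\\
&\beta(V)=8/3,&&\alpha(V)=6&&\text{if $V$ is exceptional}.
\end{aligned}$$
They are unchanged by duality.

**Lemma 10.** *For every $V\in\Sigma$, we have $\alpha(V)\beta(V)\le2^{m(V)}$.*

*Proof.* For exceptional $V$ both sides equal $16$. Let $V$ be regular.

If $k=0$, then $\alpha\beta\le2=2^m$. If $k=1$, then $\alpha\beta=d-1\le2^{d/2}$ in the symplectic case, and $\alpha\beta\le d^2-1\le2^d$ otherwise.

Let $k\ge2$. Then $\alpha\beta=zP$, where
$$P=k!\,5^{(k-1)/2}\prod(d_i-1).$$
The inequality $P\le2^{d/2}$ holds for the following shapes.

| shape | $(2,4)$ | $(3,3)$ | $(2,2,3)$ | $(2,2,2,3)$ | $(2,2,2,2,2)$ |
|---|---|---|---|---|---|
| $P$ | $6\sqrt5$ | $8\sqrt5$ | $60$ | $240\sqrt5$ | $3000$ |
| $2^{d/2}$ | $16$ | $16\sqrt2$ | $64$ | $2^{12}$ | $2^{16}$ |

It follows by induction for all shapes $(2,\dots,2)$ with $k\ge5$, since $(k+1)\sqrt5\le2^{2^{k-1}}$ in that range. It persists when some $d_i$ is increased by one, since this at most doubles $P$ and increases $d$ by at least $2$.

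All shapes obtained in this way have $d\ge8$, so $z\le d+1\le2^{d/2}$. Since $z=1$ in the symplectic case, the lemma holds for them.

Four shapes remain.

| shape | $(2,2)$ | $(2,3)$ | $(2,2,2)$ | $(2,2,2,2)$ |
|---|---|---|---|---|
| upper bound for $zP$ | $6\sqrt5$ | $28\sqrt5$ | $90$ | $360\sqrt5$ |
| $2^d$ | $16$ | $64$ | $256$ | $2^{16}$ |

In each case $zP\le 2^d$, so it suffices to check that $V$ is not symplectic. A tensor product of an even number of alternating forms is symmetric, which handles $(2,2)$ and $(2,2,2,2)$. A minuscule representation of dimension $3$ is not self-dual, which handles $(2,3)$. A regular $V$ of shape $(2,2,2)$ is not self-dual by definition. ∎

## 6. Proofs of the lower bounds

**Proposition 11.** *There is a good subgroup $L\le\Gamma$ with*
$$[\Gamma:L]\le\prod_{\bar\Sigma_A}\alpha(V)\prod_{\bar\Sigma_B}\beta(V).$$

*Proof.* Take $H$ from Lemma 7.

*Step 1: classes.* Let $V\in\Sigma_A$ have highest weight $\chi_V+\omega_1+\dots+\omega_k$. Define its *class* $c$ to be the set of all $V'\in\Sigma$ whose highest weight has the form (3). Classes are $H$-stable, and any two are equal or disjoint. Shape and self-duality are constant on a class, and hence so are $\alpha$ and $\beta$.

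The orbits $U_i=H\omega_i$ are disjoint by (R2). So $\mathcal A_c=c\cap\Sigma_A$ and $\mathcal B_c=c\cap\Sigma_B$ are identified with disjoint $H$-stable subsets of $U_1\times\dots\times U_k$.

The dual of a class is a class. If $c^\vee=c$, then $V^\vee$ has highest weight of the form (3), with all $\omega'_i$ in $D(V)$. By (R2) this forces $V^\vee=V$.

Choose one class from each pair $\{c,c^\vee\}$. By the previous paragraph, the chosen classes together contain exactly one member of each dual pair in $\Sigma_A$, and at most one member of each dual pair in $\Sigma_B$.

*Step 2: the subgroup.* For each chosen class with $k\ge1$, number the $U_i$ so that the last is largest. Let $L_c\le H$ be given by Lemma 8, with parameters $u_c$, $a_c\ge 1$ and $b_c\ge0$. If $k=0$, then $c=\{V\}$, and we put $L_c=H$. Let $L=\bigcap_cL_c$.

Suppose $L$ is not good. Since $L$ is $A$-rigid, Lemma 5 gives $V\in\Sigma_A$ and $V'\in\Sigma_B$ whose highest weights are related as in (3), with $\omega_i'\in L\omega_i$. They lie in one class $c$. Replacing both by their duals if necessary, we may assume $c$ was chosen. This contradicts the defining property of $L_c$. Hence $L$ is good.

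*Step 3: the index.* We have $[\Gamma:L]\le[\Gamma:H]\prod_c[H:L_c]$. For a regular class, Lemma 8 and (5) give
$$[H:L_c]\le\prod_{V\in c}\beta(V). \tag{7}$$

For an exceptional class, exactly one of $U_1,U_2,U_3$ lies in $S$, and these orbits cover $S$. Thus $|S|\le\sum u_c$ and $\varepsilon=\sum a_cu_c$, where the sums run over the exceptional classes. Lemma 8 and (6) give
$$3^{|S|}2^\varepsilon\prod_{c\text{ exc.}}[H:L_c]
\le\prod_{c\text{ exc.}}\Big(3\cdot2^{a_c}\min\{2^{a_cb_c},(1+a_cb_c)^2\}\Big)^{u_c}
\le\prod_{c\text{ exc.}}6^{|\mathcal A_c|}(8/3)^{|\mathcal B_c|}. \tag{8}$$
Combining (4), (7) and (8), and using $\beta\ge1$, proves the proposition. ∎

**Proof of the inequality in Theorem 1.** Lemma 3 and Proposition 11 give
$$\delta(A,B)^{-1}\le\prod_{\bar\Sigma_A}\alpha(V)\prod_{\bar\Sigma_B}\beta(V).$$
The same holds with $A$ and $B$ exchanged. Multiply the two inequalities and apply Lemma 10 and (2):
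$$\delta(A,B)^{-2}\le\prod_{\bar\Sigma_A\sqcup\bar\Sigma_B}\alpha(V)\beta(V)\le2^{\dim A+\dim B}.\qquad∎$$

**Proof of the lower bound in Theorem 2.** Take $H$ from Lemma 7. Since $|S|\le\varepsilon$, we get from (4), Lemma 10 and (2) that
$$[\Gamma:H]\le\prod_{\bar\Sigma_A}\alpha(V)\le2^g.$$

A constituent with $k\ge2$ has $m(V)\ge4$, because the shapes $(2,2)$ and $(2,3)$ are not symplectic. So $\Sigma_A$ has at most $\lfloor g/4\rfloor$ dual pairs with $k\ge2$. Let $L\le H$ be the subgroup preserving each of these pairs. Then $[H:L]\le\lfloor g/4\rfloor!$. For each such pair, $L$ preserves $D(V)$, and so fixes all its nodes by (R2).

If $L$ were not good, Lemma 5 applied to $L$ would give $V\in\Sigma_A$ and $V'\in\Sigma_B$ related as in (3), with $\omega_i'\in L\omega_i$. For $k\ge2$ this means $V'=V$. For $k\le1$ it means $V'\in LV$. Both contradict $\Sigma_A\cap\Sigma_B=\emptyset$. So $L$ is good, and Lemma 3 applies. ∎

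## 7. Sharpness

### Equality in Theorem 1

Choose distinct primes $p_1,\dots,p_{2n}\equiv3\pmod4$. Let $F_i\subset\mathbb C$ be the Hilbert class field of $\mathbb Q(\sqrt{-p_i})$. It is Galois over $\mathbb Q$, and $p_i$ is its only ramified finite prime. Since $\mathbb Q$ has no nontrivial extension unramified at all finite primes, the compositum $F$ of the $F_i$ has Galois group $\prod_i\operatorname{Gal}(F_i/\mathbb Q)$.

Let $c_i$ be complex conjugation in the $i$th factor. Put
$$\Delta=\langle c_1c_{n+1},\dots,c_nc_{2n}\rangle\cong(\mathbb Z/2)^n,\qquad K=F^\Delta .$$
The $j$-invariant of the ring of integers of $\mathbb Q(\sqrt{-p_i})$ is real and lies in $F_i$, so it lies in $K$. Let $E_i/K$ be an elliptic curve with this invariant, and put
$$A=E_1\times\dots\times E_n,\qquad B=E_{n+1}\times\dots\times E_{2n}.$$
The CM fields are distinct, so $\operatorname{Hom}_{\bar K}(A,B)=0$.

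Let $\mathfrak p\mid p$ be a prime of $K$ of degree one and of good reduction, with $p$ unramified in $F$. Suppose its Frobenius element in $\Delta$ is nontrivial. Then for some $i\le n$, the prime $p$ is inert in the CM fields of both $E_i$ and $E_{n+i}$. By Deuring's criterion both reductions are supersingular, and so they are geometrically isogenous.

These primes have density $1-2^{-n}$. Hence $\delta(A,B)\le2^{-n}$, and equality holds by Section 6. This completes the proof of Theorem 1. It also shows that Theorem 2 is optimal for $g\le7$. ∎

### The factorial in Theorem 2

We may assume $r=\lfloor g/4\rfloor\ge2$. We use Kuga families of the kind constructed by Mumford [M] and Addington [A].

Let $F$ now be a real quadratic field with conjugation $\sigma$. Let $Q$ be a quaternion algebra over $F$ split at exactly one real place. Put $\mathcal G=\operatorname{Res}_{F/\mathbb Q}\mathrm{SL}_1(Q)$, so that $\mathcal G(\mathbb R)=\mathrm{SL}_2(\mathbb R)\times\mathrm{SU}(2)$. Let $P,P'$ be the standard complex representations of the two factors. We need two rational representations.

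* The corestriction of $Q$ to $\mathbb Q$ is $M_2(Q_0)$ for a definite quaternion algebra $Q_0$. Its simple module is an $8$-dimensional representation $R_1$ of $\mathcal G$, with complexification $(P\otimes P')^{\oplus2}$.
* The space $R_2=Q\otimes_F{}^\sigma Q$ is a representation of $\mathcal G\times\mathcal G$ by left multiplication. Its complexification is $(P_1\otimes P_2')^{\oplus4}\oplus(P_2\otimes P_1')^{\oplus4}$, where the subscripts indicate the copy of $\mathcal G$.

A point $z$ of the upper half plane $\mathfrak H$ defines a complex structure $I_z\in\mathrm{SL}_2(\mathbb R)$ on $\mathbb R^2$. The elements $(I_z,1)$ and $((I_z,1),(I_w,1))$ define holomorphically varying complex structures on $R_1\otimes\mathbb R$ and $R_2\otimes\mathbb R$. They induce Cartan involutions, so these variations are polarizable.

For a sufficiently small arithmetic subgroup $\Lambda\subset\mathcal G(\mathbb Q)$, put $Y=\Lambda\backslash\mathfrak H$. We obtain polarized abelian schemes $\mathcal X\to Y$ and $\mathcal Y\to Y^2$, the first of relative dimension $4$.

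Let $U\subset Y^r$ be the complement of the diagonals. The families over $U$ with fibres
$$\prod_i\mathcal X_{y_i}\qquad\text{and}\qquad\prod_{i\ne j}\mathcal Y_{(y_i,y_j)}$$
are equivariant for the symmetric group $\mathfrak S_r$, so they descend to $U/\mathfrak S_r$. Choose a model over a finitely generated subfield of $\mathbb C$. Let $G$ be the $\ell$-adic monodromy group of the product of the two generic fibres.

The map $\pi_1(U)\to\pi_1(Y^r)=\Lambda^r$ is surjective, and $\Lambda$ is Zariski dense in $\mathcal G$. So $G$ contains the image of $\mathcal G^r\rtimes\mathfrak S_r$. By (D), which also holds over finitely generated fields, $G^\circ$ is contained in the group generated by the scalars and the image of $\mathcal G^r$.

Serre's specialization theorem [N, §1] says that an abelian variety over a finitely generated field of characteristic zero has a specialization over a number field with the same $\ell$-adic Galois image. Applying it to the product gives $A,B$ over a number field $K$, with $\dim A=4r$ and with monodromy group $G$.

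The Dynkin diagram of $G^\circ$ consists of $2r$ isolated nodes $\omega_1,\dots,\omega_r,\omega_1',\dots,\omega'_r$. For a fixed $\chi\in X_0$, the highest weights are
$$\chi+\omega_i+\omega_i'\quad\text{for }A,\qquad\qquad\chi+\omega_i+\omega_j'\ \ (i\neq j)\quad\text{for }B.$$
Thus $\operatorname{Hom}_{\bar K}(A,B)=0$.

These weights are the edges of a complete bipartite graph on the nodes, and those of $A$ form a perfect matching. So $\Gamma$ acts on the nodes through a subgroup of $\mathfrak S_r\times\mathbb Z/2$, and this subgroup contains $\mathfrak S_r\times 1$. After an extension of $K$ of degree at most two, it equals $\mathfrak S_r\times 1$.

If $\gamma i=j\ne i$, then the weights $\chi+\omega_i+\omega_i'$ and $\chi+\omega_i+\omega_j'$ have the same image under $\pi_{\langle\gamma\rangle}$. So only elements of the kernel of $\Gamma\to\mathfrak S_r$ can be good. Lemma 3 gives $\delta(A,B)\le1/r!$.

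Finally, multiply $A$ by $g-4r$ elliptic curves. This cannot increase $\delta$. It creates no geometric homomorphism to $B$, because all constituents of $\mathbb V_B$ have dimension $4$. This completes the proof of Theorem 2. ∎
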